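\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\newcommand{\NP}{{\sf NP}}
\newcommand{\fvs}{\operatorname{fvs}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\FVS}{{\sc Feedback Vertex Set}}
\newcommand{\IFVS}{{\sc Independent Feedback Vertex Set}}
\newcommand{\CVC}{{\sc Connected Vertex Cover}}
\newcommand{\COL}{{\sc Colouring}}
\newcommand{\MC}{{\sc Matching Cut}}

\title{Forbidding Subdivided Stars: Dichotomies for Problems that are Tractable on Subcubic Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Forbidding Subdivided Stars}
\authorrunning{Claude}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
The problems {\sc (Independent) Feedback Vertex Set}, \CVC, \COL{} and \MC{} are tractable on subcubic graphs and on graphs of bounded treewidth. Johnson et al.\ (MFCS 2023) solved them in polynomial time on graphs that exclude the subdivided star $S_{1,1,q,r}$ as a subgraph. We classify all five problems on $H$-subgraph-free graphs whenever $H$ is a disjoint union of paths and subdivided stars, and we classify the two feedback problems for every graph $H$. This settles the open cases listed by Johnson et al.\ and a recent question of Eagling-Vose et al.

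The problems do not all behave alike. Only \CVC{} is tractable for every subdivided star of maximum degree~$4$. Only \FVS{} remains tractable when a bounded number of vertices is added to a subcubic graph. Our algorithm for this last result is randomised; all the others are deterministic.
\end{abstract}

\section{Introduction}\label{s-intro}

For a fixed graph $H$, a graph is \emph{$H$-subgraph-free} if no sequence of vertex and edge deletions turns it into $H$. Let ${\cal S}$ be the set of forests in which every component is a path or a subdivided claw. If $H\in{\cal S}$, then $H$-subgraph-free graphs have bounded treewidth~\cite{RS83}. The framework of~\cite{JMOPPSV} shows that, for many problems, these are the only tractable cases. It applies to problems that are tractable for bounded treewidth (C1), hard on subcubic graphs (C2), and still hard after edges of subcubic graphs are subdivided (C3).

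Johnson, Martin, Pandey, Paulusma, Smith and van Leeuwen~\cite{JMPPSV} studied five problems that satisfy C1 but are tractable on subcubic graphs. A \emph{feedback vertex set} of $G$ is a set of vertices that meets all cycles, and $\fvs(G)$ is its least size. Given $G$ and an integer, \FVS{} asks for such a set of at most that size, and \IFVS{} asks for one that is also independent. Similarly, \CVC{} asks for a small vertex cover that induces a connected subgraph, and \COL{} for a proper colouring with few colours. Finally, \MC{} asks whether a connected graph has an edge cut that is a matching.

The tree $S_{p,q,r,s}$ consists of a \emph{centre} and four paths from it, the \emph{tentacles}, of lengths $p,q,r,s$. The main theorem of~\cite{JMPPSV} solves all five problems in polynomial time on $S_{1,1,q,r}$-subgraph-free graphs. On $S_{2,2,2,2}$-subgraph-free graphs, the two feedback problems~\cite{JMPPSV} and \COL~\cite{GPR15} are \NP-complete. Left open in~\cite{JMPPSV} were the case $S_{1,p,q,r}$ for all five problems, and the case $S_{2,2,2,2}$ for \CVC{} and \MC.

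Eagling-Vose, Jooken, Lucke, Martin and Paulusma~\cite{EJLMP} have since solved \COL{} and \FVS{} in polynomial time on $S_{1,k,k,k}$-subgraph-free graphs, and asked whether this is possible for \MC. Both papers restrict their classifications to connected $H$. We drop this restriction and ask:

\medskip\noindent
{\it Exactly which subdivided stars, and which disjoint unions of them, make each of the five problems tractable when they are forbidden?}

\subsection{Our Results}

In Section~\ref{s-structure} we prove that sufficiently connected graphs without $S_{1,k,k,k}$, or without $S_{k,k,k,k}$, are subcubic or have small treewidth. In Section~\ref{s-algos} we deduce the following.

\begin{theorem}\label{t-poly}
For every $k\geq 1$, \IFVS{} and \MC{} are polynomial-time solvable on $S_{1,k,k,k}$-subgraph-free graphs, and \CVC{} is polynomial-time solvable on $S_{k,k,k,k}$-subgraph-free graphs.
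\end{theorem}

\noindent
Forbidding a disconnected graph allows a bounded number of vertices with arbitrary neighbourhoods. Section~\ref{s-apex} handles such vertices for \FVS, and leads to our second result. A \emph{randomised polynomial-time} algorithm never returns an infeasible solution, and misses an optimal one with exponentially small probability.

\begin{theorem}\label{t-apex}
For all $c,k\geq 1$, \FVS{} is solvable in randomised polynomial time on graphs that can be made $S_{1,k,k,k}$-subgraph-free by deleting at most $c$ vertices.
\end{theorem}

\noindent
Section~\ref{s-hard} contains the matching hardness results.

\begin{theorem}\label{t-hard}
\MC{} is \NP-complete on $S_{2,2,2,2}$-subgraph-free graphs of maximum degree~$4$. The problems \IFVS, \CVC, \COL{} and \MC{} are \NP-complete on graphs that can be made subcubic by deleting one vertex.
\end{theorem}

\subsection{State-of-the-Art Summaries}

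A \emph{spider forest} is a forest in which each component has at most one vertex of degree at least~$3$. We write $tF$ for the disjoint union of $t$ copies of $F$, and ``contains'' always refers to subgraphs. Together with results from~\cite{EJLMP,GJ77,GJS76,GPR15,JMPPSV}, our theorems give four dichotomies, which are proved in Section~\ref{s-proofs}. The first two cover all graphs $H$.

\begin{theorem}\label{t-fvs}
On $H$-subgraph-free graphs, \FVS{} is solvable in randomised polynomial time if $H$ is a spider forest that contains neither $K_{1,5}$ nor $S_{2,2,2,2}$, and is \NP-complete for every other graph $H$. The algorithm is deterministic if $H$ does not contain $2K_{1,4}$.
\end{theorem}

\begin{theorem}\label{t-ifvs}
On $H$-subgraph-free graphs, \IFVS{} is polynomial-time solvable if $H$ is a spider forest that contains none of $K_{1,5}$, $S_{2,2,2,2}$ and $2K_{1,4}$, and is \NP-complete for every other graph $H$.
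\end{theorem}

\begin{theorem}\label{t-cvc}
Let $H$ be a spider forest. On $H$-subgraph-free graphs, \CVC{} is \NP-complete if $H$ contains $K_{1,5}$ or $2K_{1,4}$, and is polynomial-time solvable otherwise.
\end{theorem}

\begin{theorem}\label{t-mc}
Let $H$ be a spider forest. On $H$-subgraph-free graphs, \COL{} and \MC{} are \NP-complete if $H$ contains $K_{1,5}$, $S_{2,2,2,2}$ or $2K_{1,4}$, and are polynomial-time solvable otherwise.
\end{theorem}

\noindent
Throughout, $\delta(A)$ is the set of edges with exactly one end in $A$, $N(A)$ is the set of vertices outside $A$ with a neighbour in $A$, and $N[A]=A\cup N(A)$. On graphs of bounded treewidth, the five problems and the annotated versions used below are solved by standard dynamic programming (see~\cite{ALS91,Bo09}).

\section{Feedback Vertex Sets of Almost Subcubic Graphs}\label{s-apex}

Ueno, Kajitani and Gotoh~\cite{UKG88} solved \FVS{} on subcubic graphs by linear matroid parity. Their reduction breaks down if we add a set $X$ of undeletable vertices, since the neighbours of $X$ can have degree~$4$ or more. However, keeping $X$ is only worthwhile if it raises the optimum by at most $|X|$, and we show that such nearly optimal solutions can be found. With Section~\ref{s-algos} in mind, we allow small gadgets on the edges.

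\begin{definition}\label{d-network}
A \emph{network} consists of a subcubic graph $N$, a set $K$ of vertices of degree~$3$, and a set $X$ of \emph{apices} outside $N$. The vertices of $N-K$ are \emph{links}; each is isolated or has exactly two neighbours, both in $K$. Every vertex $v$ has a list of \emph{entries}, each a partition of $\delta(v)\cup X$ with a non-negative integer cost. A vertex $v\in K$ has two entries: \emph{deleted}, of cost~$1$, in which all blocks are singletons, and \emph{kept}, of cost~$0$, whose only non-singleton block is $\delta(v)\cup X_v$ for some $X_v\subseteq X$. The list of a link is arbitrary, but includes an entry of cost~$0$.
\end{definition}

\noindent
We represent an entry by a forest on $\delta(v)\cup X$ whose trees are the blocks, such that the elements of $\delta(v)$ in each block induce a subtree. A \emph{choice} picks an entry for each vertex. It is \emph{acyclic} if the union of its forests, as a multigraph on $E(N)\cup X$, is a forest. A link is \emph{closed} if it has two edges and all its entries of cost~$0$ put them in the same block; otherwise it is \emph{open}. Let $N_0$ be obtained from $N$ by deleting the open links.

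\begin{theorem}\label{t-network}
Every acyclic choice costs at least $\fvs(N_0)$. For fixed $c$ and $d$, if $|X|\leq c$ and some acyclic choice costs at most $\fvs(N_0)+d$, then a cheapest acyclic choice can be found in randomised polynomial time.
\end{theorem}

\noindent
We will cut the network into parts, nearly all of which split their outgoing edges into at most two groups. We first solve the problem that then remains.

Let $Q$ be a loopless multigraph, whose vertices we call \emph{nodes}. An \emph{option} for a node $P$ is a partition of $\delta(P)$ into one or two \emph{classes}, each of which is either \emph{free} or \emph{rooted} at one apex. Each node has a non-empty list of options, and a \emph{selection} $\sigma$ picks an option $\sigma(P)$ from each list. The multigraph $\Gamma(\sigma)$ has the selected classes as vertices, and each edge of $Q$ joins the two classes that contain it. We call $\sigma$ \emph{acyclic} if we obtain a forest when we add to $\Gamma(\sigma)$ the set $X$ and a \emph{root edge} from each rooted class to its apex.

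We use the defect form of Rado's theorem (see~\cite{Sc03}). Let $(\Phi_P)$ be non-empty finite sets of linear functionals on a finite-dimensional space, and pick one functional from each set. The least possible dimension of their common kernel equals the maximum, over all subspaces $Z$, of $\dim Z$ minus the number of sets $\Phi_P$ that do not vanish on $Z$. An optimal pick can be found by matroid intersection. Moreover, the sets of indices $P$ that admit linearly independent representatives form a matroid.

\begin{lemma}\label{l-select}
For fixed $c$ and $|X|\leq c$, an acyclic selection can be found in randomised polynomial time, if one exists.
\end{lemma}

\begin{proof}
A root edge of an acyclic selection $\sigma$ is \emph{lonely} if no other root edge meets the same tree of $\Gamma(\sigma)$. By contracting these trees, we see that at most $2c$ root edges are not lonely. We try all possibilities for their nodes and for the options of these nodes, and remove all other options from these nodes. So we may assume that some selection is \emph{tame}: it is acyclic, and its non-lonely root edges all belong to nodes with only one option. Note that if $\sigma$ is tame, $\Gamma(\sigma')$ is a forest, and any two root edges of $\sigma'$ on a common tree are also root edges of $\sigma$ on a common tree, then $\sigma'$ is tame.

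Let $f(P)$ be the largest number of free classes in an option of $P$. Suppose that $P$ has several options, $\sigma$ is tame, and $\sigma(P)$ has no free class. Then the edges of $\delta(P)$ lead to distinct subtrees without root edges, so $\sigma$ stays tame whichever option we give to $P$. Also, a single free class can always be replaced by two free classes. We may therefore keep only one option if $f(P)=0$, and in general keep only options of two kinds:
\begin{itemize}
\item \emph{cheap} options, which have $f(P)$ free classes;
\item \emph{expensive} options, for which $f(P)=2$ and which have one free and one rooted class.
\end{itemize}
A node is called expensive in a selection if its selected option is expensive.

Let ${\cal C}$ be the cycle space of $Q$ over $\mathrm{GF}(2)$. For an option $o$ with a class $B$ and for $z\in{\cal C}$, let $\phi_o(z)=|z\cap B|\bmod 2$; this does not depend on the choice of $B$. The cycle space of $\Gamma(\sigma)$ is the common kernel of the functionals $\phi_{\sigma(P)}$. For a subspace $Z\subseteq{\cal C}$, let ${\cal N}(Z)$ be the set of nodes that have a cheap option whose functional is non-zero on $Z$, and let $\df(Z)=\dim Z-|{\cal N}(Z)|$. Compute a selection $\sigma_0$ of cheap options that minimises the dimension $s$ of the cycle space of $\Gamma(\sigma_0)$. By Rado's theorem, $s=\max_Z\df(Z)$.

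\begin{claim}\label{c-few}
Some acyclic selection has at most $s$ expensive nodes.
\end{claim}
\begin{claimproof}
Take a tame $\sigma$ with as few expensive nodes as possible. Let $P$ be one of them, and let $D$ be the tree of $\Gamma(\sigma)$ that contains its rooted class. The root edge of $P$ is the only one at $D$. The free class of $P$ also lies in $D$, since otherwise $\sigma$ stays tame when $P$ is given a cheap option.

Let ${\cal M}$ be the set of other nodes that have two classes in $D$. These classes are free, so the nodes of ${\cal M}$ use cheap options and have $f=2$. Let $Z_D=\{z\in{\cal C}: z\subseteq E(D)\}$. This is the cycle space of the graph obtained from $D$ by merging the two classes of each node in ${\cal M}\cup\{P\}$. So $\dim Z_D=|{\cal M}|+1$, and the functionals selected at these nodes form a basis of its dual.

Suppose that $\df(Z)\leq 0$ for all $Z\subseteq Z_D$. By Rado's theorem, cheap options of distinct nodes give a basis of the dual of $Z_D$. By the matroid property, we can take these nodes to be ${\cal M}\cup\{P^*\}$ for some node $P^*$. Form $\sigma'$ by selecting these options and, if $P^*\neq P$, any cheap option for $P$. If $P^*\neq P$, then $P^*$ has exactly one class in $D$, and this class is free; let $D'$ be the tree of its other class, if there is one. Only $D$ and $D'$ are affected by the change. Merging the classes of $P^*$ attaches $D'$ at a single vertex, so every cycle of $\Gamma(\sigma')$ lies in $Z_D$. Hence $\Gamma(\sigma')$ is a forest.

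If $f(P^*)=2$, no root edge has been created, and that of $D$ has disappeared. Otherwise $f(P^*)=1$ and $P^*$ has several options. Its other class, if any, then carried the only root edge at $D'$, so at most one root edge now meets $D\cup D'$. In both cases $\sigma'$ is tame and has fewer expensive nodes, a contradiction.

Thus $Z_D$ has a subspace with $\df\geq 1$. Distinct expensive nodes have distinct trees $D$, so the sum of these subspaces is direct. Its value of $\df$ is at least the number of expensive nodes.
\end{claimproof}

\noindent
Let $e_1,\ldots,e_s$ be edges whose deletion turns $\Gamma(\sigma_0)$ into a forest.

\begin{claim}\label{c-move}
If $\Gamma(\tau)$ is a forest, then $\tau$ has at least $s$ expensive nodes. If it has exactly $s$, then each tree of $\Gamma(\tau)$ contains as many of the edges $e_i$ as it contains rooted classes of expensive nodes.
\end{claim}
\begin{claimproof}
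Take $Z$ with $\df(Z)=s$, and let ${\cal R}$ be the set of expensive nodes. The functionals of $\tau$ have trivial common kernel, and only those of nodes in ${\cal N}(Z)\cup{\cal R}$ can be non-zero on $Z$. So $|{\cal N}(Z)|+s=\dim Z\leq|{\cal N}(Z)\cup{\cal R}|$, and $|{\cal R}|\geq s$.

If $|{\cal R}|=s$, then ${\cal R}$ and ${\cal N}(Z)$ are disjoint, and their selected functionals form a basis of the dual of $Z$. Let $(z_P)$ be the dual basis of $Z$. In the forest $\Gamma(\tau)$, the edge set $z_P$ has odd degree exactly at the two classes of $P$, so it is a path between them. Hence every node of ${\cal N}(Z)\cup{\cal R}$ lies in a single tree. For a tree $T$, let $Z_T$ be spanned by the $z_P$ with $P$ in $T$, and let $h_T$ be the number of expensive nodes in $T$. All nodes of ${\cal N}(Z_T)$ belong to ${\cal N}(Z)$ and lie in $T$, so $\df(Z_T)\geq h_T$. The functionals of $\sigma_0$ and the $s$ coordinate functionals of the $e_i$ have trivial common kernel. Therefore at least $h_T$ of the $e_i$ lie in $T$. As $\sum_T h_T=s$, equality holds for every $T$.
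\end{claimproof}

\noindent
It remains to search among the selections with exactly $s$ expensive nodes. We use random determinants, in the manner of Lov\'asz~\cite{Lo79}. Work in the exterior algebra with generators $E(Q)\cup X$ over a large field of characteristic~$2$; this algebra is commutative. For a set $B$ of generators and any $b\in B$, let
\[
\partial B=\prod_{b'\in B\setminus\{b\}}(b+b'),\qquad \pi B=\prod_{b'\in B}b'=b\,\partial B .
\]
The element $\partial B$ does not depend on $b$. To a free class $B$ assign $\partial B$, and to a class $B$ rooted at $x$ assign $\partial(B\cup\{x\})=\pi B+x\,\partial B$. Let $\omega(\tau)$ be the product over all classes of $\tau$. Then $\omega(\tau)\neq 0$ if and only if $\tau$ is acyclic.

Take a variable $y_o$ for each option of each node, and let $\Omega=\sum_\tau\omega(\tau)\prod_P y_{\tau(P)}$, summed over the selections with exactly $s$ expensive nodes. All these $\omega(\tau)$ have the same degree. Multiply $\Omega$ by enough linear forms with indeterminate coefficients to reach the top degree (if its degree is too large, there is no solution). The coefficient of the product of all generators is a polynomial $p$, which is non-zero if and only if one of these selections is acyclic. We show how to evaluate $p$.

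Expand each factor $\pi B+x\,\partial B$. Since $x^2=0$, at most $c$ classes contribute their second summand. So $\Omega$ is a sum of polynomially many terms. A term prescribes the set $U$ of these classes and the options of their nodes. Up to a fixed monomial, it equals $\sum_\tau\omega_U(\tau)\prod_P y_{\tau(P)}$, where $\omega_U(\tau)$ uses $\pi B$ for rooted classes outside $U$ and $\partial B$ for all other classes.

Suppose that $u$ of the prescribed options are expensive. Consider the instance in which each prescribed option is the only option of its node and is declared cheap. Claim~\ref{c-move} applies to it, as its proof only needs every node to have a cheap option. Let $s'$ and $e_1,\ldots,e_{s'}$ be computed for this instance. Changing one option changes the dimension of the cycle space by at most one, so $s'\geq s-u$. The term sums over the selections with exactly $s-u$ expensive nodes. Now $\omega_U(\tau)$ is a multiple of $\prod_B\partial B$, taken over all classes of $\tau$, and this vanishes unless $\Gamma(\tau)$ is a forest. So the term is zero if $s'>s-u$.

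Let $s'=s-u$. If two edges $b$ and $e$ lie in the same tree of $\Gamma(\tau)$, then $(b+e)\prod_B\partial B=0$. By Claim~\ref{c-move}, we may thus replace $\pi B=b\,\partial B$ by $\partial B$ for the rooted classes of the expensive nodes, provided we multiply by $e_1\cdots e_{s'}$. Let $\bar\omega_o$ be the resulting product for the option $o$. The term is then the coefficient of $\varepsilon^{s'}$ in
\[
e_1\cdots e_{s'}\prod_P\Bigl(\sum_{o\text{ cheap}}y_o\bar\omega_o+\varepsilon\sum_{o\text{ expensive}}y_o\bar\omega_o\Bigr),
\]
where $o$ ranges over the options of $P$.

Once values are substituted, the factor of each node $P$ is a scalar times a product of linear forms. This is clear if $P$ has one option. Otherwise the factor has degree $m-1$ in the exterior algebra of an $m$-dimensional space: the span of $\delta(P)$ if $f(P)=1$, and the span of the sums $b+b'$ with $b,b'\in\delta(P)$ if $f(P)=2$. Every such element is a product of linear forms, and linear algebra finds them. So the contribution of the term to $p$ is obtained from determinants by interpolation in $\varepsilon$.

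We can now test whether $p\neq 0$ by evaluating it at random points. To find a selection, we treat the nodes in turn, and set all but one of the variables of the node to zero in such a way that $p$ stays non-zero.
\end{proof}

\noindent
The parts come from a theorem of Nebesk\'y on maximum genus, whose connection with feedback vertex sets of cubic graphs is known (see~\cite{LR18}). For a connected graph $P$, let $\mu(P)=|E(P)|-|V(P)|+1$.

\begin{theorem}[\cite{Ne81}]\label{t-neb}
Every connected graph $P$ has a spanning tree $T$ and an edge set $F$ with the following property. If $P-F$ has $a$ components, $b$ of which have odd $\mu$, then exactly $a+b-|F|-1$ components of $P-E(T)$ have an odd number of edges.
\end{theorem}

\begin{lemma}\label{l-parts}
Given a subcubic graph $N_0$, we can find in polynomial time a spanning subgraph whose components $P$ satisfy $\sum_P\lceil\mu(P)/2\rceil=\fvs(N_0)$.
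\end{lemma}

\begin{proof}
Using~\cite{UKG88}, delete edges for as long as $\fvs$ does not decrease. Apply Theorem~\ref{t-neb} to a component $P$ of the result. Each component of $P-E(T)$ is a path or a cycle, so its $m$ edges can be covered by $\lceil m/2\rceil$ vertices. Hence
\[
\fvs(P)\leq\tfrac12\bigl(\mu(P)+a+b-|F|-1\bigr)=\sum_{P'}\lceil\mu(P')/2\rceil\leq\fvs(P-F),
\]
where $P'$ ranges over the components of $P-F$. The last step holds because deleting a vertex of degree at most~$3$ lowers the dimension of the cycle space by at most~$2$. By minimality $F=\emptyset$, and so $\fvs(P)=\lceil\mu(P)/2\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-network}]
The \emph{parts} are the components given by Lemma~\ref{l-parts} and the open links. If an edge outside a part has both ends in it, subdivide the edge by a new one-vertex part whose only entry joins its two edges at cost~$0$. The \emph{surplus} of a choice on a part $P$ is its cost minus $\lceil\mu(P)/2\rceil$.

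Consider an acyclic choice of surplus $j$ on a part $P$ that is not an open link. Let $E_P=E(P)\cup\delta(P)$, and let $F$ be the restriction of the forest of the choice to $E_P$. A vertex $v$ whose entry costs $y$ contributes at least $\deg(v)-1-2y$ edges to $F$, and at least one more if $v$ is a link and $y>0$. Also $\sum_{v\in P}(\deg(v)-1)=|E_P|+\mu(P)-1$. So if $\ell$ links have positive cost, then $F$ has at most $2+2j-\ell$ trees. In particular $j\geq 0$. As open links also have non-negative surplus, the first statement follows. The choice that we seek has total surplus at most~$d$.

We now shorten the list of choices on $P$, using the idea of representative sets (see~\cite{BCKN15}). Call a vertex \emph{exceptional} if it is a link of positive cost, or if its entry has an apex in a non-singleton block. If $j\leq d$, at most $c+1+2d$ edges can be added to $F$ on the vertex set $E_P\cup X$ without creating a cycle. So there are at most $c+2+4d$ exceptional vertices.

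For each forest $Y$ on $\delta(P)\cup X$ with at most $c+1+2d$ edges, we compute a cheapest choice on $P$ that has at most $c+2+4d$ exceptional vertices and is acyclic together with $Y$. To do so, try all sets of exceptional vertices and their entries. Every other link must join its two edges and nothing else. Every other $v\in K$ with $X_v\neq\emptyset$ must be deleted. Each remaining vertex contributes two edges if it is kept, so keeping as many as possible is a graphic matroid parity problem. This gives a list of polynomial length for $P$. In an acyclic choice of total surplus at most $d$, the other parts connect $\delta(P)\cup X$ in the same way as one of these forests $Y$. Hence, one part at a time, we may switch to listed choices without raising the cost.

At most $d$ parts have positive surplus, and at most $c$ parts connect two apices. We try all possibilities for these parts and their listed choices. We identify the apices that they connect, rejecting the guess if these connections form a cycle. We then split each guessed part into one node for each block of the partition that it induces on $\delta(P)$. For every other part we keep the listed choices that have surplus~$0$ and connect no two apices; these split $\delta(P)$ into at most two classes. Nodes without edges are dropped. What remains is an instance of Lemma~\ref{l-select}, and we return the cheapest solution over all guesses.
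\end{proof}

\section{Forbidding a Subdivided Star: Structure}\label{s-structure}

Every subdivision of a subdivided star $H$ contains $H$, so the $H$-subgraph-free graphs are closed under topological minors. The next theorem extends the structural results of~\cite{JMPPSV}, with treewidth in place of treedepth. A different decomposition for $S_{1,k,k,k}$ appears in~\cite{EJLMP}, and a general theory of excluded subdivisions in~\cite{LT19}.

\begin{theorem}\label{t-structure}
Let $G$ be a connected graph such that either
\begin{enumerate}[(i)]
\item $G$ is $S_{1,k,k,k}$-subgraph-free, and any two vertices of degree at least~$3$ are joined by three edge-disjoint paths; or
\item $G$ is $S_{k,k,k,k}$-subgraph-free and $3$-connected, and every edge cut with three edges has a single vertex as one of its sides.
\end{enumerate}
Then $G$ is subcubic or has treewidth at most $6k+1$.
\end{theorem}

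\noindent
A graph of treewidth at least $\theta-1$ has a \emph{haven of order $\theta$}~\cite{ST93}. This assigns to each set $S$ of fewer than $\theta$ vertices a component $h(S)$ of $G-S$, with $h(S')\subseteq h(S)$ whenever $S\subseteq S'$. Observe that $h(S\cup\{y\})$ contains a neighbour of $y$ if $y\in h(S)$, and equals $h(S)$ otherwise. Call $v$ \emph{$d$-linked} if $v\in h(S)$ for every $S\subseteq V(G)\setminus\{v\}$ with $|S|<d$. The proof of the next lemma uses the augmentation argument for tangles from~\cite{RS91}.

\begin{lemma}\label{l-legs}
If $\theta\geq d(\ell+1)$ and $v$ is $d$-linked, then there are $d$ paths of length $\ell$ that start at $v$ and are otherwise disjoint.
\end{lemma}

\begin{proof}
For $|Z|\leq 1+d(\ell-1)$, call a set $Y$ disjoint from $Z$ \emph{$Z$-free} if $h(Z\cup S)$ meets $Y$ whenever $|S|<|Y|$. We first show:

\smallskip\noindent
$(*)$ Let $Y$ be $Z$-free with $|Y|=j<d$. If $h(Z\cup S)$ meets $Y\cup U$ whenever $|S|\leq j$, then $Y\cup\{u\}$ is $Z$-free for some $u\in U\setminus(Y\cup Z)$.

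\smallskip\noindent
Choose $B=h(Z\cup S)$ minimal subject to $|S|\leq j$ and $B\cap Y=\emptyset$, and take $u\in B\cap U$. Suppose that $B'=h(Z\cup S')$ avoids $Y\cup\{u\}$, where $|S'|\leq j$. Take neighbourhoods in $G-Z$. Each $B^*\in\{B\cup B',B\cap B'\}$ contains $h(Z\cup S\cup S')$ and has $N(B^*)\subseteq S\cup S'$, so it contains $h(Z\cup N(B^*))$. Thus $|N(B\cup B')|\geq j$ as $Y$ is $Z$-free, and $|N(B\cap B')|>j$ as $B$ is minimal. This contradicts the submodularity of $|N(\cdot)|$, and proves $(*)$.

Applying $(*)$ $d$ times with $Z=\{v\}$ and $U=N(v)$ gives $d$ paths of length~$1$. We maintain that the set $Y$ of ends of the paths is $Z$-free, where $Z$ is the set of their other vertices. Suppose that the path ending at $y$ is shorter than $\ell$. The set $Y\setminus\{y\}$ is $(Z\cup\{y\})$-free. By the observation above, $(*)$ applies to it with $U=N(y)$, and this extends the path by one edge.
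\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-structure}]
Suppose that $G$ has a haven of order $6k+3$ and a vertex $v$ of degree at least~$4$. Let $d=3$ in case~(i) and $d=4$ in case~(ii).

No vertex of degree at least~$4$ is $d$-linked. In case~(ii) this is immediate from Lemma~\ref{l-legs}. In case~(i) the lemma would give three paths of length $2k$ from such a vertex; let $w$ be a fourth neighbour. If $w$ is not among the first $k$ vertices after the centre on any path, we obtain $S_{1,k,k,k}$ with $w$ as a leaf. Otherwise we shortcut that path through $w$, and use its former first vertex as the leaf.

Call a connected set $I$ \emph{small} if $|N(I)|<d$ and $I$ avoids $h(N(I))$. For the second condition it suffices that $I$ avoids $h(S)$ for some $S\supseteq N(I)$. Every vertex that is not $d$-linked lies in a small set. Let $I$ be a maximal small set that contains $v$.

\begin{claim}\label{c-linked}
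Let $s\in N(I)$, and in case~(ii) suppose that $s$ has two neighbours in $I$. Then $s$ is $d$-linked.
\end{claim}
\begin{claimproof}
Otherwise $s$ lies in a small set $I'$. The set $I\cup I'$ is connected and avoids $h(N(I)\cup N(I'))$, so $|N(I\cup I')|\geq d$ by maximality. Let $M=(N[I]\cap N[I'])\setminus(I\cap I')$. Then
\[|M|=|N(I)|+|N(I')|-|N(I\cup I')|\leq d-2.\]
Moreover, $M$ contains $s$ and $N(I\cap I')$, and the neighbours of $s$ in $I$ lie in $M\cup(I\cap I')$. In case~(i), $M=\{s\}$. So $I\cap I'$ is non-empty and has no neighbour in $I\setminus I'$. Hence $I\subsetneq I'$, contradicting maximality. In case~(ii), $3$-connectivity forces $I\cap I'=\emptyset$, and then $|M|\geq 3$, again a contradiction.
\end{claimproof}

\noindent
We have $|\delta(I)|\geq d$. In case~(i), this is because the vertices of the non-empty set $N(I)$ are $3$-linked, and so have degree at least~$3$. In case~(ii), it is because $|I|\geq 2$ (as $\deg(v)\geq 4$) and $|N(I)|=3$. So some $s\in N(I)$ has two neighbours in $I$. By Claim~\ref{c-linked}, $s$ is $d$-linked, and therefore has degree at most~$3$. But then $I\cup\{s\}$ is small, a contradiction.
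\end{proof}

\noindent
We apply case~(i) as follows. In a connected graph $G$, call two vertices equivalent if no edge cut with at most two edges separates them. The equivalence classes are the \emph{cores}. For a core $K$, let $G_K$ be obtained by contracting each component of $G-K$ to one vertex. The core is \emph{cubic} if its vertices have degree~$3$ in $G$ and each component of $G-K$ is joined to it by exactly two edges, which end at distinct vertices of $K$. A \emph{link} of $G$ is a set $A$ with $|\delta(A)|\leq 2$ such that $G[A]$ and $G-A$ are connected; we allow $A=V(G)$. Its \emph{ends} are its vertices that are incident with $\delta(A)$.

\begin{corollary}\label{c-core}
Let $K$ be a core of a connected graph $G$. Every component of $G-K$ is a link. If $G$ is $S_{1,k,k,k}$-subgraph-free, then $K$ is cubic or $G_K$ has treewidth at most $6k+1$.
\end{corollary}

\begin{proof}
If a component $L$ of $G-K$ had three edges to $K$, some vertex of $L$ would have three edge-disjoint paths to $K$, and so would belong to $K$. Of three edge-disjoint paths between two vertices of $K$, at most one enters $L$. It follows that $G-L$ is connected.

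Now replace each component $L$ by a path inside $L$ between its ends (a single vertex if it has one end). The resulting subgraph of $G$ satisfies (i), has $G_K$ as a minor, and preserves the degrees in $K$. If $G_K$ has treewidth more than $6k+1$, then $|K|\geq 2$, and the vertices of $K$ have degree at most~$3$ by Theorem~\ref{t-structure}. Each of them has three edge-disjoint paths to another vertex of $K$. These use all of its edges, so $K$ is cubic.
\end{proof}

\section{Forbidding a Subdivided Star: Algorithms}\label{s-algos}

We prove Theorems~\ref{t-poly} and~\ref{t-apex}.

\subsection{Matching Cut}

As \MC{} satisfies C1, the following result proves Theorem~\ref{t-poly} for this problem.

\begin{theorem}
Every connected $S_{1,k,k,k}$-subgraph-free graph $G$ of treewidth more than $6k+1$ has a matching cut.
\end{theorem}

\begin{proof}
By splitting along separators of size at most~$2$, we find in $G$ a subdivision of a $3$-connected graph of the same treewidth. Its branch vertices lie in one core $K$, and it is a minor of $G_K$. So $K$ is cubic by Corollary~\ref{c-core}. If some component $L$ of $G-K$ has two distinct ends, then $\delta(L)$ is a matching cut. Otherwise each component is attached through one vertex, and every matching cut of $G_K$ is one of $G$.

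Now $G_K$ is connected and subcubic, is not a cycle, and has at least nine vertices. Such graphs have matching cuts (compare~\cite{Ch84}). Indeed, let $W$ be the vertex set of a shortest cycle. If $|W|\geq 5$, then $\delta(W)$ is a matching. Otherwise, repeatedly add to $W$ a vertex with two neighbours in $W$. Each step lowers $|\delta(W)|$, which was at most~$4$. So we stop with $|W|\leq 8$, and then $\delta(W)$ is a matching.
\end{proof}

\subsection{The Two Feedback Problems}

Both algorithms use the same recursion on a connected graph $G$. Given a link $A$, choose an end $x$ of $A$, or any vertex if $A=V(G)$. The core $K$ of $x$ lies in $A$. The \emph{children} of $A$ are the components of $G[A]-K$. At most one edge of $\delta(A)$ is not incident with $K$. So each component of $G-K$ is a child, except that one of them, $L_0$, consists of $V(G)\setminus A$ and at most one child (if $A\neq V(G)$). This last child has one edge to $V(G)\setminus A$ and at most one edge to $K$, and its complement is connected. Hence all children are links. Starting from $V(G)$, we obtain a tree of at most $|V(G)|$ links.

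A partial solution on a link will have one of boundedly many \emph{types}, and the types determine which partial solutions can be combined. A \emph{catalogue} for $A$ is a bounded list of partial solutions on $A$ such that, in every minimum solution, the part in $A$ can be replaced by a member of the list to give a minimum solution.

We compute catalogues from the leaves up. For each possible type $\tau$ of the outside of $A$, we solve the following \emph{core problem}: choose a subset of $K$ and a member of the catalogue of each child, so that their union is a smallest partial solution that is compatible with $\tau$. The results form a catalogue for $A$, since in a minimum solution we can first make the replacements in the children, one at a time.

The core problem is a problem on $G_K$ in which each contracted vertex has a bounded list of \emph{entries}, each a type with a cost. For a child, the list is its catalogue. For $L_0$, it consists of the compatible combinations of $\tau$, at no cost, with the catalogue of the child in $L_0$. We shift costs so that the cheapest entry of each list costs~$0$; if a list is empty there is no solution. If $G_K$ has bounded treewidth, we use dynamic programming. By Corollary~\ref{c-core}, only cubic cores remain.

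For the independent version we need the following result. A \emph{very nice cactus} is a connected graph in which each vertex lies on exactly one cycle.

\begin{theorem}[\cite{JMPPSV}]\label{t-cactus}
Let $D\neq K_4$ be a connected subcubic graph that is not a very nice cactus. In polynomial time, we can find a minimum feedback vertex set of $D$ that is independent and contains only vertices of degree~$3$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t-poly} for \IFVS]
We treat each component separately. A partial solution on $A$ is an independent feedback vertex set $S$ of $G[A]$. Its type records which ends lie in $S$ and whether it is \emph{connecting}, that is, whether a path in $G[A]-S$ joins the two edges of $\delta(A)$. Let $K$ be a cubic core. Call a contracted vertex $L$ of $G_K$ \emph{closed} if all its entries of cost~$0$ are connecting, and \emph{open} otherwise. Let $N_0$ be $G_K$ without the open vertices.

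For closed $L$, let $w_L\geq 1$ be the least cost of a non-connecting entry. The entries of cost~$0$ contain no end, so they never violate independence. For open $L$ and $W\subseteq N(L)$, let $p_L(W)$ be the least cost of an entry that contains no end adjacent to $W$. These values may be infinite. The function $p_L$ is monotone, and $p_L(\emptyset)=0$ is attained by a non-connecting entry. If a neighbour of $L$ is in the solution, it is irrelevant whether the entry of $L$ is connecting. So the core problem is to find an independent feedback vertex set $R$ of $N_0$ that minimises
\[
|R\cap K|+\sum_{L\in R\text{ closed}}w_L+\sum_{L\text{ open}}p_L(R\cap N(L)).
\]
A vertex of degree~$3$ in $N_0$ lies in $K$ and has no open neighbour, so it costs exactly~$1$.

Let $D$ be a component of $N_0$. If $D=K_4$, there is no solution. If $D$ is neither $K_4$ nor a very nice cactus, the set from Theorem~\ref{t-cactus} is optimal for $D$, whatever we do elsewhere. Let $D$ be a very nice cactus with $q$ cycles. Its vertices of degree~$3$ form $q-1$ adjacent pairs. So $R$ contains at least $q$ vertices of $D$, including some $z$ of degree~$2$. Conversely, as noted in~\cite{JMPPSV}, any $z$ of degree~$2$ extends to an independent feedback vertex set of $D$: add, from each other cycle, the vertex nearest to $z$. These $q-1$ vertices have degree~$3$. It therefore remains to pick exactly one vertex of degree~$2$ in each cactus, at least total cost.

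Form a multigraph with a vertex for each cactus and a vertex $\eta_L$ for each contracted vertex $L$, and with the following edges.
\begin{itemize}
\item If $L$ is closed and lies in a cactus $D$, add $D\eta_L$ with weight $w_L$.
\item If $L$ is open and has a neighbour $u$ in a cactus $D$, add $D\eta_L$ with weight $1+p_L(\{u\})$.
\item If $L$ is open and its neighbours $u,v$ lie in distinct cacti $D,D'$, add $DD'$ with weight $2+p_L(\{u,v\})$.
\end{itemize}
A vertex of a cactus has at most one open neighbour, and any two edges that arise from the same $L$ share an end. So the possible picks correspond, with the same costs, to the matchings that cover all cacti. A cheapest such matching can be found in polynomial time~\cite{Sc03}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-apex}]
Find the at most $c$ vertices by exhaustive search, guess which of them lie in a minimum feedback vertex set, and delete those. We are left with a graph $G$ and a set $X$ with $|X|\leq c$, such that $G-X$ is $S_{1,k,k,k}$-subgraph-free and some minimum feedback vertex set avoids $X$. In the definition of a catalogue we consider only such sets.

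We run the recursion on each component of $G-X$. For a link $A$, let $G_A$ consist of $A$, $X$, the edges inside $A$ and between $A$ and $X$, and a pendant vertex for each edge of $\delta(A)$ in $G-X$. A partial solution is a feedback vertex set $S\subseteq A$ of $G_A$. Its type is the partition of $\delta(A)\cup X$ given by the components of $G_A-S$. The outside type $\tau$ is a partition of the same set, and accounts for all the rest of $G$. If $A$ is a whole component, we treat $\tau$ as the only entry of an extra isolated vertex of $G_K$. At the end, we combine the catalogues of the components with $G[X]$ by dynamic programming over the partitions of $X$.

For a cubic core, the core problem asks for a cheapest acyclic choice in a network, as in Definition~\ref{d-network}. We check that Theorem~\ref{t-network} applies with $d=c+2$. A minimum feedback vertex set $S$ of $G$ satisfies $|S\cap A|\leq\fvs(G[A])+c+2$. Otherwise we could replace $S\cap A$ by $X$, the ends of $A$ and a minimum feedback vertex set of $G[A]$. Next, take a minimum feedback vertex set of $N_0$ inside $K$, and an entry of cost~$0$ for each link, one that separates its two edges if the link is open. This choice has cost $\fvs(N_0)$ and yields a feedback vertex set of $G[A]$. So, after the shift in costs, $S\cap A$ costs at most $\fvs(N_0)+c+2$, as required.
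\end{proof}

\begin{remark}\label{r-known}
We also recover the two results of~\cite{EJLMP} for $S_{1,k,k,k}$-subgraph-free graphs. If $X=\emptyset$, the choice just described is acyclic, and so optimal by the first statement of Theorem~\ref{t-network}. Hence \FVS{} needs no randomisation in this case. For \COL{} with at least three colours, an edge cut with at most two edges can be deleted, since the colours on one side can be permuted. When no such cut is left, each component lies in a core, and so is subcubic or has bounded treewidth.
\end{remark}

\subsection{Connected Vertex Cover}

Here we need the weighted linear matroid parity algorithm. Our use of it follows the reduction for spanning hypertrees in~\cite{PS00}.

\begin{theorem}[\cite{IK22}]\label{t-parity}
Let the columns of a matrix over $\mathrm{GF}(2)$ be partitioned into weighted pairs, called lines. In polynomial time, we can find a column basis of minimum weight that is a union of lines, or decide that there is none.
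\end{theorem}

\noindent
Let $G^*$ be obtained from $G$ by subdividing each edge with a \emph{midpoint}. Give each vertex $v$ of $G^*$ a list of \emph{entries}, each a partition of $\delta(v)$ with an integer cost. A choice of one entry for each vertex is \emph{connected} if the chosen blocks form a connected hypergraph on $E(G^*)$. Call the partition with one block \emph{in}, and the partition into singletons \emph{out}. If $G$ is $2$-connected and only these partitions are used, the connected choices are exactly the connected vertex covers of $G^*$.

\begin{lemma}\label{l-3conn}
Let $G$ be $3$-connected and $S_{k,k,k,k}$-subgraph-free, and let every entry of a vertex of degree at least~$4$ be in or out. A cheapest connected choice can be found in polynomial time.
\end{lemma}

\begin{proof}
Suppose first that $G$ satisfies (ii) of Theorem~\ref{t-structure}. Bounded treewidth is handled by dynamic programming, so let $G$ be cubic. Allow each vertex every partition, at the least cost of an entry that is at least as coarse (if there is one), and shift costs so that out costs~$0$. Represent each block by a tree. Every connected choice can be refined so that these trees form a spanning tree on $E(G^*)$, and we may look only for such choices.

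Take the direct sum of the cycle matroid of the complete graph on $E(G^*)$ and a free matroid with an element $\eta_v$ for each vertex $v$ of $G^*$. Add one more free element if this is needed to make the rank even. Using parallel copies, form the following lines: $\{ab,bc\}$ for a block $\{a,b,c\}$ at $v$, and $\{ab,\eta_v\}$ for a block $\{a,b\}$ at $v$, each weighted by the cost of its partition; and a line of weight~$0$ for every two free elements. Any two lines of the same vertex are dependent. So the bases that are unions of lines correspond to the choices that form spanning trees, and Theorem~\ref{t-parity} applies.

In general, choose a minimal set $A$ with $|\delta(A)|=3$ such that $A$ and its complement each have at least two vertices. As $G$ is $3$-connected, both sides are connected and $\delta(A)$ is a matching. Let $G_1$ be obtained by contracting the complement of $A$ to a vertex $z$, and $G_2$ by contracting $A$. Both are topological minors of $G$. Both are $3$-connected: a separator $\{z,s\}$ of $G_1$ would leave a component incident with at most one edge of $\delta(A)$, which has at most two neighbours in $G$, and the same holds for $G_2$. By minimality, $G_1$ satisfies (ii).

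For each of the five partitions $\tau$ of $\delta(A)$, solve the problem on $G_1^*$ in which the only entry of $z$ is $\tau$, the three adjacent midpoints are in, and these four vertices cost nothing. Record the cost of the solution and the partition that its part inside $A$ induces on $\delta(A)$. These records form the list of the new vertex of $G_2$. The optimum is unchanged, because in a connected choice for $G^*$ the outside of $A$ induces some $\tau$, and we may substitute the solution recorded for $\tau$. We continue with the smaller graph $G_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-poly} for \CVC]
We may assume that $G$ is connected and has at least two edges. We find a cheapest connected vertex cover of $G^*$ when each vertex has an integer cost for being in the cover, and an integer or infinite cost for being out. The original problem is the case where vertices of $G$ cost $1$ in and $0$ out, and midpoints cost $0$ in and $\infty$ out.

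Cut vertices of $G$ lie in every solution, so we force them in and treat bridges and $2$-connected components separately. Graphs with at most three vertices are trivial, and $3$-connected graphs are covered by Lemma~\ref{l-3conn}. Otherwise choose a separator $\{u,v\}$ and a component $C$ of $G-\{u,v\}$ with $|C|$ minimum. Let $G_1=G[C\cup\{u,v\}]+uv$ and $G_2=(G-C)+uv$. Both are $2$-connected topological minors of $G$, and by minimality $G_1$ is a triangle or is $3$-connected.

Every connected vertex cover of $G^*$ contains $u$ or $v$. Its restriction to $J=G[C\cup\{u,v\}]^*$ is a vertex cover of one of four kinds:
\begin{enumerate}
\item it is connected and contains $u$ but not $v$;
\item it is connected and contains $v$ but not $u$;
\item it is connected and contains both;
\item it contains both, and each of its components contains one of them.
\end{enumerate}
Let $c_1,\ldots,c_4$ be the least costs of these kinds, not counting $u$ and $v$. Note that $c_3$ and $c_4$ are finite. Let $m$ be the midpoint of $uv$ in $G_1^*$. If $uv\notin E(G)$, we obtain the four values from $G_1^*$ by forcing the cover to meet $\{u,m,v\}$ in $\{u,m\}$, $\{v,m\}$, $\{u,v\}$ and $\{u,m,v\}$, respectively, with $m$ at no cost. If $uv\in E(G)$, we do the same without the original midpoint of $uv$, and then try both states of that midpoint.

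In $G_2^*$, the subdivided edge $umv$ takes the place of $J$. A connected vertex cover meets it in $\{u,m\}$, $\{v,m\}$, $\{u,m,v\}$ or $\{u,v\}$, and these sets act like kinds 1 to 4, respectively. Give $m$ cost $c_3$ in and $c_4$ out. Add $c_1-c_3$ to the cost of $v$ being out, and $c_2-c_3$ to the cost of $u$ being out. The optimum is unchanged, and we continue with $G_2$. Each round increases the sum of the absolute values of the finite costs by at most a constant factor, so all numbers have polynomial length.
\end{proof}

\section{Forbidding a Subdivided Star: Hardness}\label{s-hard}

All the problems are in \NP. The first two reductions below use standard gadgets; the third gives both results on \MC.

\begin{proof}[Proof of Theorem~\ref{t-hard}]
{\sc Vertex Cover} is \NP-complete on subcubic graphs~\cite{GJS76}. After a universal vertex is added, the least size of a connected vertex cover is one more than the least size of a vertex cover of the original graph. This settles \CVC.

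For \IFVS{} and \COL, we reduce from {\sc Not-All-Equal 3-Sat} without negations~\cite{Sc78}. For a variable with $d$ occurrences, take a path on $2d-1$ vertices, whose vertices in odd positions represent the occurrences. Join a new vertex $z$ to all vertices of all paths. For each clause, take a triangle and match its vertices to the three occurrences. The graph $G$ obtained has $G-z$ subcubic.

Given a not-all-equal assignment, let $S$ contain the odd positions of true variables, the even positions of false variables, and one vertex of each triangle that is matched to a false occurrence. Then $S$ is independent. The graph $G-S$ consists of a star centred at $z$ and one edge of each triangle, and each such edge is attached to the star at most once. So $S$ is a feedback vertex set. Next, a graph with an independent feedback vertex set is $3$-colourable. Finally, in a $3$-colouring of $G$, all occurrences of a variable have the same colour, which differs from that of $z$. The three occurrences in a clause cannot all have the same colour, so we obtain a not-all-equal assignment. The three properties are thus equivalent.

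For \MC{} we reduce from {\sc 3-Sat} with $m\geq 2$ clauses of three literals each. Two occurrences of literals \emph{conflict} if they are in the same clause or are complementary. For clause $j$ take edges $s_js_j'$ and $t_jt_j'$, and one path for each of its occurrences: the first from $s_j$ to $t_j$, the other two from $s_j'$ to $t_j'$. The path of an occurrence has one internal vertex for each occurrence that conflicts with it, so at least two. Add the edges $t_js_{j+1}$, with indices modulo $m$, and call the result $J$. For each conflicting pair, add a \emph{port} adjacent to the two corresponding internal vertices. Every vertex of $J$ now has degree~$3$.

Let $p_1,\ldots,p_h$ be the ports. We complete the graph $G$ in one of two ways, using new vertices.
\begin{enumerate}[(a)]
\item Add the triangles $zp_ip_i'$ for $1\leq i\leq h$.
\item Add the triangles $p_iq_ir_i$ and $q_ia_ib_i$ for $1\leq i\leq h$, and $b_ia_{i+1}w_i$ for $1\leq i<h$.
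\end{enumerate}
In (a), $G-z$ is subcubic. In (b), $G$ has maximum degree~$4$, and each vertex $v$ of degree~$4$ lies in a triangle with a vertex of degree~$2$. A copy of $S_{2,2,2,2}$ centred at $v$ would start a tentacle at each neighbour of $v$, and the tentacle at the vertex of degree~$2$ could not continue. So $G$ is $S_{2,2,2,2}$-subgraph-free.

A matching cut corresponds to a red-blue colouring that uses both colours and in which each vertex has at most one neighbour of the other colour. Triangles are monochromatic in such a colouring, so we may assume that all vertices outside $J$ are red. Each blue vertex has two blue neighbours, so $J$ has a blue cycle. This cycle does not use the paths of two conflicting occurrences, as their port would have two blue neighbours. Hence it is not confined to one clause. It therefore passes through all clauses and selects one literal from each, no two of them complementary. So the formula is satisfiable.

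Conversely, select a true literal in each clause, and colour blue exactly the cycle of $J$ through their paths. This cycle is induced, so each blue vertex has one red neighbour. No port has two blue neighbours, since the selected occurrences do not conflict. No red vertex of $J$ has two blue neighbours, since each path has at least two internal vertices. So $G$ has a matching cut.
\end{proof}

\section{Proofs of the Classifications}\label{s-proofs}

\begin{proof}[Proof of Theorems~\ref{t-fvs}--\ref{t-mc}]
We begin with hardness. Suppose that $H$ is not a spider forest. As in~\cite{JMPPSV}, subdividing each edge of a graph $G$ exactly $|V(H)|$ times gives an $H$-subgraph-free graph. In it, the least sizes of a feedback vertex set and of an independent one both equal $\fvs(G)$. So both feedback problems are \NP-complete.

All five problems are \NP-complete on graphs of maximum degree~$4$~\cite{Ch84,GJ77,GJS76,JMPPSV}, which covers the case that $H$ contains $K_{1,5}$. If $H$ contains $S_{2,2,2,2}$, we use~\cite{JMPPSV} for the feedback problems, \cite{GPR15} for \COL, and Theorem~\ref{t-hard} for \MC. If $G-z$ is subcubic, then every $K_{1,4}$ in $G$ uses $z$. So Theorem~\ref{t-hard} also covers the case that $H$ contains $2K_{1,4}$.

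Now let $H$ be a spider forest that contains neither $K_{1,5}$ nor $2K_{1,4}$. For some $k$ and some $S\in{\cal S}$, it is a subgraph of the disjoint union of $F$ and $S$, where $F=S_{k,k,k,k}$. If $H$ does not contain $S_{2,2,2,2}$, we can take $F=S_{1,k,k,k}$ instead. If an $H$-subgraph-free graph $G$ contains $F$, then deleting this copy leaves an $S$-subgraph-free graph, so $G$ has bounded treewidth. Otherwise Theorem~\ref{t-poly} applies or, for \FVS{} and \COL, the results of~\cite{EJLMP} (see Remark~\ref{r-known}).

Finally, a spider forest $H$ that contains neither $K_{1,5}$ nor $S_{2,2,2,2}$ is a subgraph of $tS_{1,k,k,k}$ for some $t$ and $k$. In an $H$-subgraph-free graph, a maximal family of disjoint copies of $S_{1,k,k,k}$ covers fewer than $t(3k+2)$ vertices. So Theorem~\ref{t-apex} applies.
\end{proof}

\section{Conclusions}\label{s-con}

The complexity of the five problems is now known whenever the forbidden subgraph is a spider forest, and that of the two feedback problems is known for every forbidden subgraph. The tractable cases cannot be extended unless ${\sf P}=\NP$ or, for randomised algorithms, ${\sf RP}=\NP$.

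Two gaps remain. First, we have not derandomised Theorem~\ref{t-apex}. Randomness is used only in Lemma~\ref{l-select}, to test whether a sum of polynomially many determinants vanishes. A deterministic algorithm for that lemma would turn Theorem~\ref{t-fvs} into a dichotomy between ${\sf P}$ and \NP-completeness.

Second, for \CVC, \COL{} and \MC, our results say little about forests $H$ in which some component has several vertices of degree at least~$3$. Subdividing edges does not preserve the hardness of these problems, and for \COL{} such forests are known to give further tractable cases~\cite{EJLMP,GPR15}. For \CVC{} and \MC, trees with exactly two vertices of degree~$3$ are the natural next case.

\end{document}
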